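\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[]{A short proof of stable blowup for wave maps into perturbed spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Donninger, Sch\"orkhuber and Wittenstein proved that, for every $d\geq3$, the wave maps equation from $\R^{1+d}$ into a small rotationally symmetric perturbation of $\mathbb S^d$ has a smooth self-similar blowup solution, and that this solution is stable under co-rotational perturbations on the whole space. We give a short proof of both results. Apart from textbook facts, it uses only the known linear theory for the round sphere. No spectral analysis at the perturbed profile is needed.
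\end{abstract}

\maketitle

\section{Introduction}

A wave map from Minkowski space $\R^{1+d}$ into a Riemannian manifold is a critical point of the action $\frac12\int(|\nabla_xU|^2-|\partial_tU|^2)\,dt\,dx$. In coordinates on the target it solves
\begin{equation}\label{eq:WM}
(-\partial_t^2+\Delta)U^a+\Gamma^a_{bc}(U)\,\partial^\mu U^b\,\partial_\mu U^c=0 .
\end{equation}
Passing from $U$ to $U(t/\lambda,x/\lambda)$ preserves the equation and multiplies the energy by $\lambda^{d-2}$. The problem is therefore energy supercritical for $d\geq3$, which we assume throughout.

For the target $\mathbb S^d$ there is an explicit and stable self-similar blowup solution. Donninger, Sch\"orkhuber and Wittenstein \cite{DSW} showed that stable blowup survives a small deformation of the sphere. Their proof constructs a new profile, which is not explicit, and then develops the spectral theory of the linearization at that profile. Our purpose is to show that the second step can be omitted and that the remaining steps can be made much shorter.

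\subsection{The main results}

The targets are those of \cite{DSW}.

\begin{definition}
Fix a smooth, even, $2\pi$-periodic function $\alpha:\R\to\R$ with $\alpha(0)=\alpha(\pi)=0$ and $\alpha\not\equiv0$. For $|\eps|<\eps_0:=\|\alpha\|_{L^\infty}^{-1}$, the \emph{perturbed sphere} $S^d_\eps$ is $(0,\pi)\times\mathbb S^{d-1}$, completed by its two poles, with the metric
\[
du^2+w_\eps(u)^2\,d\Omega^2,\qquad w_\eps(u):=\sin(u)\,(1+\eps\,\alpha(u)).
\]
\end{definition}

In the normal coordinates $U=u\,\Omega\in\R^d$, a map is \emph{co-rotational} if $U(t,x)=u(t,|x|)\,x/|x|$. For such maps \eqref{eq:WM} becomes
\begin{equation}\label{eq:u}
\partial_t^2u-\partial_r^2u-\frac{d-1}{r}\,\partial_ru+\frac{d-1}{r^2}\,w_\eps(u)\,w_\eps'(u)=0,\qquad u(t,0)=0 .
\end{equation}
As in \cite{DSW}, a co-rotational solution of \eqref{eq:WM} means a solution of \eqref{eq:u}. The function $u$ may take any real value; crossing $\pi$ corresponds to passing through the south pole. For $\eps=0$, Eq.~\eqref{eq:u} is solved by $f_0(r/(T-t))$, where
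\[
f_0(\rho):=2\arctan\frac{\rho}{\sqrt{d-2}} .
\]

\begin{theorem}\label{thm:exist}
Let $d\geq3$. There are $\eps^*\in(0,\eps_0)$ and smooth, odd, bounded functions $f_\eps$, $|\eps|\leq\eps^*$, with $f_0$ as above, such that
\[
u^T_\eps(t,r):=f_\eps\Big(\frac r{T-t}\Big)
\]
solves Eq.~\eqref{eq:u} on $[0,T)\times[0,\infty)$ for every $T>0$. They have the following properties.
\begin{enumerate}
\item[(i)] $f_\eps'(0)>0$, so that $\partial_ru^T_\eps(t,0)\to\infty$ as $t\to T^-$.
\item[(ii)] $\|(\cdot)^{-1}(f_\eps-f_\kappa)\|_{W^{2,\infty}([0,\infty))}\lesssim|\eps-\kappa|$ for $|\eps|,|\kappa|\leq\eps^*$.
\item[(iii)] The limit $f_\eps(\infty)$ exists, and for all $j\in\N_0$ and $\rho\geq0$,
\[
\big|\partial_\rho^j\big(f_\eps(\rho)-f_\eps(\infty)\big)\big|\leq C_{\eps,j}\,\langle\rho\rangle^{-1-j}.
\]
\end{enumerate}
\end{theorem}

We write $U_\eps(x):=f_\eps(|x|)\,x/|x|$ and $U_\eps^T(t,x):=U_\eps(x/(T-t))$, and we call a pair $(s,k)\in\R\times\N$ \emph{admissible} if
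\begin{equation}\label{eq:adm}
\frac d2<s<\frac d2+\frac1{2d},\qquad k>d+2 .
\end{equation}

\begin{theorem}\label{thm:stab}
Let $d\geq3$ and let $(s,k)$ be admissible. There are $\overline\eps\in(0,\eps^*]$ and $\delta,\omega,C>0$ such that the following holds for $|\eps|\leq\overline\eps$. For $i=0,1$ let $\nu_i(x)=x\,v_i(|x|)$, where $v_i(|\cdot|)\in\mc S(\R^d)$ is real-valued, and suppose that
\[
E:=\|(\nu_0,\nu_1)\|_{\dot H^s\cap\dot H^k(\R^d)\times\dot H^{s-1}\cap\dot H^{k-1}(\R^d)}\leq\delta .
\]
Then there is a $T>0$ with $|T-1|\leq CE$ such that Eq.~\eqref{eq:WM} has a unique co-rotational solution $U\in C^\infty([0,T)\times\R^d,\R^d)$ with
\[
U(0,\cdot)=U^1_\eps(0,\cdot)+\nu_0,\qquad\partial_tU(0,\cdot)=\partial_tU^1_\eps(0,\cdot)+\nu_1 .
\]
Its gradient at the origin blows up as $t\to T^-$, and
\[
U(t,x)=U_\eps\Big(\frac x{T-t}\Big)+\nu\Big(t,\frac x{T-t}\Big),
\]
where, with $\Lambda=x\cdot\nabla$ and for all $\sigma\in[s,k]$,
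\begin{equation}\label{eq:nu}
\|\nu(t,\cdot)\|_{\dot H^\sigma(\R^d)}+\|((T-t)\partial_t+\Lambda)\nu(t,\cdot)\|_{\dot H^{\sigma-1}(\R^d)}\leq CE\,(T-t)^\omega .
\end{equation}
Moreover, $U(t,(T-t)\,\cdot)\to U_\eps$ locally uniformly as $t\to T^-$.
\end{theorem}

\begin{remark}[Comparison of the statements]
These are the two main theorems of \cite{DSW}, to whose March 2025 arXiv version we refer. They are stated there for $\alpha\geq0$ and $s\leq\frac d2+\frac1{2d+2}$, with a smallness threshold for the data that may depend on $\eps$.

Part (iii) implies the two decay bounds of \cite{DSW}, namely
\[
|f_\eps^{(j)}|\lesssim\langle\rho\rangle^{-j},\qquad|(f_\eps-f_\eps(\infty)+\rho f_\eps')^{(j)}|\lesssim\langle\rho\rangle^{-1-j}.
\]
The second is printed there without the constant $f_\eps(\infty)$. This makes no difference for $j\geq1$. For $j=0$ the constant has to be subtracted, since $f_0+\rho f_0'\to\pi$.
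\end{remark}

\subsection{Known results on supercritical blowup}

Self-similar blowup for the sphere goes back to Shatah \cite{Sha}. The formula for $f_0$ is due to Turok and Spergel \cite{TS} for $d=3$ and to Bizo\'n and Biernat \cite{BB} for $d\geq4$. Stability in the backward light cone was first obtained for $d=3$ in \cite{Don,DSA,CDX}. Mode stability in all dimensions was proved by Costin, Donninger and Glogi\'c \cite{CDG}. Building on this, Glogi\'c \cite{Glo} proved stability on the whole space. We work in his function spaces, and, like \cite{DSW}, we quote his linear theory for the round sphere (Proposition~\ref{prop:known} below). More recently, stability has been shown at critical regularity \cite{DW} and without symmetry \cite{DM}.

For other rotationally symmetric targets, self-similar solutions were constructed in \cite{ST,CST}, and a stable example with negative curvature was given in \cite{DG}. The closest earlier work is \cite{DSW}. Its method, including the spectral perturbation step, was carried over to the harmonic map heat flow by Wittenstein \cite{Wit}. No result of these two papers is used below.

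\subsection{Reformulation and outline of the proof}

Put $n:=d+2$. The substitution $u(t,|x|)=|x|\,v(t,x)$, $x\in\R^n$, turns \eqref{eq:u} into
\begin{equation}\label{eq:v}
\partial_t^2v-\Delta v=N_\eps(x,v):=\frac{d-1}{|x|^3}\,\eta_\eps(|x|v),\qquad\eta_\eps(y):=y-w_\eps(y)w_\eps'(y).
\end{equation}
Given $T>0$, we use the similarity variables
\begin{equation}\label{eq:sim}
\tau=\log\frac T{T-t},\qquad\xi=\frac x{T-t},\qquad\Psi(\tau)(\xi)=\big((T-t)v,\,(T-t)^2\partial_tv\big)(t,x).
\end{equation}
They lead to an autonomous system $\partial_\tau\Psi=\mb L\Psi+\mb N_\eps(\Psi)$, in which the profile $f_\eps$ corresponds to the static solution
\begin{equation}\label{eq:Psieps}
\Psi_\eps(\xi)=\big(|\xi|^{-1}f_\eps(|\xi|),\,f_\eps'(|\xi|)\big).
\end{equation}
We study this system in the space $\mc H^{s,k}$ of radial pairs in $(\dot H^s\cap\dot H^k)\times(\dot H^{s-1}\cap\dot H^{k-1})$, with norm $\|\cdot\|_{s,k}$.

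\subsubsection{Existence of the profile}
As in \cite{DSW}, the profile exists because the linearization $\mb L_0=\mb L+\mb N_0'(\Psi_0)$ for the round sphere is invertible, and it is smooth because $\mb N_\eps$ gains a derivative. We obtain it from the implicit function theorem. Since $\mb N_\eps$ is a polynomial in $\eps$, no parameter-dependent estimates are required. A single bilinear estimate suffices, and we prove it in Appendix~\ref{app}. It is a variant of the Schauder estimate in \cite{Glo} and rests on the same tools, the inequalities of Hardy and Strauss, but one pointwise bound takes the place of the case distinctions.

The decay at infinity follows from the elementary fact that the profile equation is regular at $1/\rho=0$. This replaces the asymptotic integration and the Frobenius analysis of \cite{DSW}.

\subsubsection{Stability of the profile}
The main simplification is to expand around $\Psi_\eps$ while keeping the \emph{unperturbed} operator $\mb L_0$. The remainder is then no longer quadratic. However, it vanishes at the origin and has a small Lipschitz constant, and it is classical that the Lyapunov--Perron method needs nothing more; see for example \cite{Hen}. As in \cite{Don,DS}, the one unstable direction is removed by the choice of $T$. For this we need not know that varying $T$ produces an eigenfunction at $\Psi_\eps$. It is enough that it moves the data transversally to the stable subspace of $\mb L_0$, and this is an open condition.

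We therefore never need the spectrum, the resolvent, the Riesz projection or the semigroup of the linearization at $\Psi_\eps$. The stability proof does not use the sharp decay of the profile either. It yields the following result, from which Theorem~\ref{thm:stab} follows by a change of variables.

\begin{theorem}\label{thm:v}
Let $d\geq3$ and let $(s,k)$ be admissible. There are $\overline\eps\in(0,\eps^*]$ and $\delta,\omega,C>0$ such that the following holds for $|\eps|\leq\overline\eps$. If $\mb v$ is a pair of real radial Schwartz functions on $\R^n$ with $\|\mb v\|_{s,k}\leq\delta$, then there is a $T\in[\frac12,\frac32]$ with $|T-1|\leq C\|\mb v\|_{s,k}$ such that Eq.~\eqref{eq:v} has a unique solution $v\in C^\infty([0,T)\times\R^n)$ with $(v,\partial_tv)|_{t=0}=\Psi_\eps+\mb v$. This solution is radial, $v(t,0)\to\infty$ as $t\to T^-$, and in the variables \eqref{eq:sim},
\[
\|\Psi(\tau)-\Psi_\eps\|_{s,k}\leq Ce^{-\omega\tau}\|\mb v\|_{s,k},\qquad\tau\geq0 .
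\]
\end{theorem}

\subsection{Notation}
Functions are real-valued, and a \emph{test function} is a radial element of $C_c^\infty(\R^n)$. We identify a radial function with its profile when convenient. The Euclidean norm of the tensor of $j$-th derivatives of $v$ is $|\nabla^jv|$. The Fourier transform $\mc F_m$ on $\R^m$ is the unitary one, and $\|v\|_{\dot H^\sigma(\R^m)}$ is the norm of $|\cdot|^\sigma\mc F_mv$ in $L^2(\R^m\setminus\{0\})$. Finally, $\langle\rho\rangle=(1+\rho^2)^{1/2}$.

\section{Similarity variables and functional setup}

\subsection{The equation in similarity coordinates}
In the coordinates \eqref{eq:sim} we have $(T-t)\partial_t=\partial_\tau+\Lambda$. Hence \eqref{eq:v} is equivalent to
\begin{equation}\label{eq:Psi}
\partial_\tau\Psi=\widetilde{\mb L}\Psi+\mb N_\eps(\Psi),\qquad
\widetilde{\mb L}:=\begin{pmatrix}-\Lambda-1&1\\ \Delta&-\Lambda-2\end{pmatrix},\qquad
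\mb N_\eps(\mb u):=\begin{pmatrix}0\\ N_\eps(\cdot,u_1)\end{pmatrix}.
\end{equation}
The parameter $T$ enters only through the data:
\[
\Psi(0)=\mb D_T\big((v,\partial_tv)|_{t=0}\big),\qquad\mb D_\lambda\mb u:=\big(\lambda u_1(\lambda\,\cdot),\,\lambda^2u_2(\lambda\,\cdot)\big).
\]
For $\eps=0$, formula \eqref{eq:Psieps} defines a smooth static solution $\Psi_0$ of \eqref{eq:Psi}.

\subsection{Intersection Sobolev spaces}
For $0\leq s_1<\frac n2<s_2$, let $X^{s_1,s_2}$ be the completion of the test functions in the norm $(\|v\|_{\dot H^{s_1}}^2+\|v\|_{\dot H^{s_2}}^2)^{1/2}$. The Cauchy--Schwarz inequality on the Fourier side shows that this is a space of functions and that
\begin{equation}\label{eq:emb}
\|\nabla^jv\|_{L^\infty}\lesssim\|v\|_{X^{s_1,s_2}}\quad(0\leq j<s_2-\tfrac n2).
\end{equation}
Also $\|v\|_{\dot H^\sigma}\leq\|v\|_{X^{s_1,s_2}}$ for $\sigma\in[s_1,s_2]$. Thus the spaces shrink as the interval $[s_1,s_2]$ grows, and all of them contain the radial Schwartz functions. For admissible $(s,k)$ we set
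\[
\mc H^{s,k}:=X^{s,k}\times X^{s-1,k-1}.
\]
By \eqref{eq:emb}, this space embeds into $C_b^2\times C_b^1$. Since
\begin{equation}\label{eq:scale}
\|\mb D_\lambda\mb u\|_{\dot H^\sigma\times\dot H^{\sigma-1}}=\lambda^{\sigma-d/2}\,\|\mb u\|_{\dot H^\sigma\times\dot H^{\sigma-1}},
\end{equation}
the dilations are locally uniformly bounded on $\mc H^{s,k}$. By density they are strongly continuous in $\lambda>0$.

\begin{lemma}\label{lem:N}
The function $N_\eps$ is smooth on $\R^n\times\R$. For admissible $(s,k)$, the map $(\eps,\mb u)\mapsto\mb N_\eps(\mb u)$ is $C^1$ from $\R\times\mc H^{s,k}$ to $\mc H^{s,k+1}$, and $\mb N_\eps'(\mb u)\mb z=(0,\partial_vN_\eps(\cdot,u_1)z_1)$.
\end{lemma}

\begin{proof}
We have
\[
\eta_\eps=\eta_0-\eps\,(\alpha\sin^2)'-\tfrac12\eps^2(\alpha^2\sin^2)' .
\]
Each of the three coefficients is odd, has vanishing derivative at $0$, and has bounded derivatives of every order $\geq2$. Apply Proposition~\ref{prop:A} to each of them.
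\end{proof}

\subsection{Known results for the round sphere}
A direct computation gives
\[
\mb N_0'(\Psi_0)\mb u=(0,Vu_1),\qquad V(\xi)=\frac{8(d-1)(d-2)}{(|\xi|^2+d-2)^2}.
\]
The following result of Glogi\'c is our only input that is specific to wave maps. It is stated in \cite{Glo} for complex-valued functions. All operators in it commute with complex conjugation, so they restrict to our real spaces.

\begin{proposition}[{\cite[Propositions 4.1, 6.1 and 6.2]{Glo}}]\label{prop:known}
Let $(s,k)$ be admissible.
\begin{enumerate}
\item[(i)] The operator $\widetilde{\mb L}$, defined on pairs of test functions, is closable in $\mc H^{s,k}$. Its closure $\mb L$ generates a strongly continuous semigroup with $\|\mb S(\tau)\|\leq e^{-(s-d/2)\tau}$.
\item[(ii)] Let $\mb L_0\mb u:=\mb L\mb u+(0,Vu_1)$ on $\mc D(\mb L)$, and let $\mb S_0(\tau)$ be its semigroup. The only spectral point of $\mb L_0$ in the closed right half-plane is the eigenvalue $1$. Its Riesz projection $\mb P$ has rank one, with range spanned by the eigenfunction $\mb g_0:=(f_0',(\Lambda+2)f_0')$. There are $M\geq1$ and $\omega>0$ such that
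\[
\|\mb S_0(\tau)(\mb I-\mb P)\|\leq Me^{-2\omega\tau},\qquad\tau\geq0 .
\]
\end{enumerate}
\end{proposition}

In particular, $\mb L$ and $\mb L_0$ are invertible and $\mb S_0(\tau)\mb P=e^\tau\mb P$. We write $\mb P\mb u=\ell(\mb u)\,\mb g_0$, where $\ell$ is a bounded functional with $\ell(\mb g_0)=1$. We enlarge $M$ so that $\|\mb P\|,\|\ell\|\leq M$.

Because $\mc H^{s,k}\hookrightarrow C_b^2\times C_b^1$, the operator $\mb L$ acts on its domain as the differential operator $\widetilde{\mb L}$. If one of the spaces $\mc H^{s,k}$ is contained in another, then the closure of $\widetilde{\mb L}$ in the smaller space is a restriction of the closure in the larger one. The same then holds for $\mb L^{-1}$ and $\mb S(\tau)$, so we use the same symbols in all spaces.

\subsection{Mild solutions and their regularity}
Let $\mb A$ generate a strongly continuous semigroup, and let $\Psi$ and $F$ be continuous functions of $\tau\geq0$. Duhamel's formula for $\partial_\tau\Psi=\mb A\Psi+F$ holds if and only if, for all $\tau\geq0$,
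\begin{equation}\label{eq:mild}
\int_0^\tau\Psi\,d\tau'\in\mc D(\mb A)\quad\text{and}\quad\Psi(\tau)=\Psi(0)+\mb A\int_0^\tau\Psi\,d\tau'+\int_0^\tau F\,d\tau';
\end{equation}
see \cite[Section 3.1]{ABHN}. We then call $\Psi$ a \emph{mild solution}. The form \eqref{eq:mild} shows that bounded operators may be moved freely between $\mb A$ and $F$. We put $\mc H^{s,\infty}:=\bigcap_{j>n}\mc H^{s,j}$. By \eqref{eq:emb}, its elements are smooth.

\begin{lemma}\label{lem:reg}
Let $(s,k)$ be admissible.
\begin{enumerate}
\item[(i)] If $\Psi\in\mc D(\mb L)\subset\mc H^{s,k}$ and $\mb L\Psi+\mb N_\eps(\Psi)=0$, then $\Psi\in\mc H^{s,\infty}$.
\item[(ii)] Let $\Psi\in C([0,\infty),\mc H^{s,k})$ be a mild solution of $\partial_\tau\Psi=\mb L\Psi+\mb N_\eps(\Psi)$ with $\Psi(0)\in\mc H^{s,\infty}$. Then $\Psi$ is smooth on $[0,\infty)\times\R^n$ and solves \eqref{eq:Psi} classically.
\end{enumerate}
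\end{lemma}

\begin{proof}
In the two cases we have, respectively,
\[
\Psi=-\mb L^{-1}\mb N_\eps(\Psi),\qquad\Psi(\tau)=\mb S(\tau)\Psi(0)+\int_0^\tau\mb S(\tau-\tau')\,\mb N_\eps(\Psi(\tau'))\,d\tau' .
\]
By Lemma~\ref{lem:N}, $\mb N_\eps$ maps $\mc H^{s,j}$ continuously into $\mc H^{s,j+1}$ for every $j\geq k$. Induction on $j$ proves (i), and in case (ii) it gives $\Psi\in C([0,\infty),\mc H^{s,j})$ for all $j\geq k$. Hence all $\xi$-derivatives of $\Psi$ are continuous in $(\tau,\xi)$. Evaluating \eqref{eq:mild} at a point $\xi$ now yields \eqref{eq:Psi}. Repeated differentiation of this equation gives smoothness in $(\tau,\xi)$.
\end{proof}

\section{Existence of blowup solutions}

\begin{lemma}\label{lem:Psi0}
For every admissible $(s,k)$ we have $\Psi_0\in\mc D(\mb L)$ and $\mb L\Psi_0+\mb N_0(\Psi_0)=0$.
\end{lemma}

\begin{proof}
The components of $\Psi_0$ satisfy $|\nabla^j\psi_{0,m}|\lesssim_j\langle\xi\rangle^{-m-j}$ for $m=1,2$. Let $(\chi_i)_{i\geq0}$ be a smooth radial dyadic partition of unity, and let $\mb u$ be either $\chi_i\Psi_0$ or $\widetilde{\mb L}(\chi_i\Psi_0)$. Then $\mb u$ is supported in $|\xi|\leq2^{i+1}$, and $|\nabla^ju_m|\lesssim_j2^{-i(m+j)}$. Thus $\mb D_{2^i}\mb u$ is supported in $|\xi|\leq2$, and each of its derivatives is bounded uniformly in $i$. By \eqref{eq:scale}, $\|\mb u\|_{s,k}\lesssim2^{-i(s-d/2)}$. The series $\sum_i\chi_i\Psi_0$ therefore converges in the graph norm, so $\Psi_0\in\mc D(\mb L)$. The equation holds because it holds pointwise.
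\end{proof}

\begin{proposition}\label{prop:curve}
For every admissible $(s,k)$ there is a $C^1$ curve $\eps\mapsto\Psi_\eps\in\mc D(\mb L)\subset\mc H^{s,k}$, defined near $\eps=0$ and passing through $\Psi_0$, such that
\begin{equation}\label{eq:static}
\mb L\Psi_\eps+\mb N_\eps(\Psi_\eps)=0,\qquad\Psi_\eps\in\mc H^{s,\infty}.
\end{equation}
The curves belonging to any two admissible pairs coincide near $\eps=0$.
\end{proposition}

\begin{proof}
Give $\mc D(\mb L)$ the graph norm. By Lemma~\ref{lem:N}, the map $(\eps,\Psi)\mapsto\mb L\Psi+\mb N_\eps(\Psi)$ is $C^1$ from $\R\times\mc D(\mb L)$ to $\mc H^{s,k}$. By Lemma~\ref{lem:Psi0} it vanishes at $(0,\Psi_0)$. Its $\Psi$-derivative there is the isomorphism $\mb L_0$. The implicit function theorem provides the curve and its local uniqueness, and Lemma~\ref{lem:reg}(i) gives $\Psi_\eps\in\mc H^{s,\infty}$. By local uniqueness, the curves for $(s,k)$ and $(s',k')$ both agree near $0$ with the curve for $(\min\{s,s'\},\max\{k,k'\})$.
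\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Fix one admissible pair and let $\Psi_\eps=(\psi_{\eps,1},\psi_{\eps,2})$ be its curve. Choose $\eps^*\in(0,\eps_0)$ so small that the curve is defined on $[-\eps^*,\eps^*]$ and $\psi_{\eps,1}(0)>0$ there. This is possible because $\psi_{0,1}(0)=f_0'(0)>0$. The function
\[
f_\eps(\rho):=\rho\,\psi_{\eps,1}(\rho e_1)
\]
is smooth and odd. The first component of \eqref{eq:static} says $\psi_{\eps,2}=(\Lambda+1)\psi_{\eps,1}$, so \eqref{eq:Psieps} holds. Undoing the changes of variables shows that $u_\eps^T$ solves \eqref{eq:u}. Part (i) holds since $f_\eps'(0)=\psi_{\eps,1}(0)$. Part (ii) follows from \eqref{eq:emb}, because the curve is $C^1$.

For (iii), put $\tilde f(y):=f_\eps(1/y)$ for $y>0$. Inserting $u=\tilde f((T-t)/r)$ into \eqref{eq:u} gives
\[
(1-y^2)\,\tilde f''+(d-3)\,y\,\tilde f'+(d-1)\,(w_\eps w_\eps')(\tilde f)=0 .
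\]
For $|y|\leq\frac12$ this equation expresses $\tilde f''$ as a smooth function of $(y,\tilde f,\tilde f')$ that is globally Lipschitz in $(\tilde f,\tilde f')$. Solving it backwards from $y=\frac12$ therefore extends $\tilde f$ smoothly to $[-\frac12,\frac12]$. Consequently
\[
f_\eps(\rho)=\tilde f(0)+\rho^{-1}G(\rho^{-1})\quad\text{for }\rho\geq2,\qquad G\in C^\infty([0,\tfrac12]).
\]
This proves (iii) and the boundedness of $f_\eps$.
\end{proof}

\section{Stability analysis}

Fix an admissible pair $(s,k)$ and write $\mc H=\mc H^{s,k}$ and $\|\cdot\|=\|\cdot\|_{s,k}$. By Proposition~\ref{prop:curve}, applied to $(s,k)$ and $(s,k+1)$, the profile of Theorem~\ref{thm:exist} satisfies \eqref{eq:static} in $\mc H$ for small $|\eps|$, and
\begin{equation}\label{eq:conv}
\Psi_\eps\to\Psi_0\quad\text{in }\mc H^{s,k+1}\text{ as }\eps\to0 .
\end{equation}
From now on we consider only such $\eps$.

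\subsection{Perturbations of the linear flow for the round sphere}
By \eqref{eq:mild} and \eqref{eq:static}, $\Psi=\Psi_\eps+\Phi$ is a mild solution of $\partial_\tau\Psi=\mb L\Psi+\mb N_\eps(\Psi)$ if and only if $\Phi$ is a mild solution of
\begin{equation}\label{eq:Phi}
\partial_\tau\Phi=\mb L_0\Phi+\mb Q_\eps(\Phi),\qquad\mb Q_\eps(\Phi):=\mb N_\eps(\Psi_\eps+\Phi)-\mb N_\eps(\Psi_\eps)-\mb N_0'(\Psi_0)\Phi .
\end{equation}
We have $\mb Q_\eps(0)=0$. Moreover, by Lemma~\ref{lem:N} and \eqref{eq:conv},
\begin{equation}\label{eq:small}
\|\mb Q_\eps'(\Phi)\|=\|\mb N_\eps'(\Psi_\eps+\Phi)-\mb N_0'(\Psi_0)\|\to0\quad\text{as }(\eps,\Phi)\to(0,0).
\end{equation}
These are the only properties of $\mb Q_\eps$ that we use.

\begin{proposition}\label{prop:LP}
For every $\theta>0$ there is a $\delta_1>0$ with the following property. For $|\eps|\leq\delta_1$ there is a continuous real function $c_\eps$ on the ball $\{\mb z\in\mc H:\|\mb z\|\leq\delta_1\}$ such that
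\[
|c_\eps(\mb z)-\ell(\mb z)|\leq\theta\|\mb z\|,
\]
and such that Eq.~\eqref{eq:Phi} has a mild solution $\Phi\in C([0,\infty),\mc H)$ with
\[
\Phi(0)=\mb z-c_\eps(\mb z)\,\mb g_0,\qquad\|\Phi(\tau)\|\leq2Me^{-\omega\tau}\|\mb z\| .
\]
\end{proposition}

\begin{proof}
Let $\mc X$ be the Banach space of continuous $\Phi:[0,\infty)\to\mc H$ for which the norm $\|\Phi\|_{\mc X}:=\sup_{\tau\geq0}e^{\omega\tau}\|\Phi(\tau)\|$ is finite. By Proposition~\ref{prop:known}, the operator
\[
(\mb GF)(\tau):=\int_0^\tau\mb S_0(\tau-\tau')(\mb I-\mb P)F(\tau')\,d\tau'-\int_\tau^\infty e^{\tau-\tau'}\,\mb PF(\tau')\,d\tau'
\]
is bounded on $\mc X$, with norm at most $\frac M\omega+\frac M{1+\omega}\leq\frac{2M}\omega$. Put $q:=\min\{\frac\omega{4M},\frac\theta{2M^2}\}$. By \eqref{eq:small} we can choose $\delta_1$ so that, for $|\eps|\leq\delta_1$, the map $\mb Q_\eps$ is $q$-Lipschitz on the ball of radius $2M\delta_1$ in $\mc H$. For $\|\mb z\|\leq\delta_1$,
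\[
\Phi\mapsto\mb S_0(\cdot)(\mb I-\mb P)\mb z+\mb G\,\mb Q_\eps(\Phi)
\]
then maps the closed ball of radius $2M\delta_1$ in $\mc X$ into itself and contracts distances by the factor $\frac12$. Its fixed point $\Phi_{\mb z}$ satisfies $\Phi_0=0$ and $\|\Phi_{\mb z}-\Phi_{\mb z'}\|_{\mc X}\leq2M\|\mb z-\mb z'\|$. Define
\[
c_\eps(\mb z):=\ell(\mb z)+\int_0^\infty e^{-\tau'}\,\ell\big(\mb Q_\eps(\Phi_{\mb z}(\tau'))\big)\,d\tau' .
\]
This function is continuous, and $|c_\eps(\mb z)-\ell(\mb z)|\leq2M^2q\|\mb z\|\leq\theta\|\mb z\|$. At $\tau=0$ the fixed point equation gives $\Phi_{\mb z}(0)=\mb z-c_\eps(\mb z)\mb g_0$. Since $\mb S_0(\tau)\mb P=e^\tau\mb P$, it can be rewritten as
\[
\Phi_{\mb z}(\tau)=\mb S_0(\tau)\Phi_{\mb z}(0)+\int_0^\tau\mb S_0(\tau-\tau')\,\mb Q_\eps(\Phi_{\mb z}(\tau'))\,d\tau',
\]
which is Duhamel's formula for \eqref{eq:Phi}.
\end{proof}

\subsection{The blowup time and the nonlinear Cauchy problem}
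The initial data $\Psi_\eps+\mb v$ for Eq.~\eqref{eq:v} correspond to
\begin{equation}\label{eq:z}
\Phi(0)=\mb z(T):=\mb D_T(\Psi_\eps+\mb v)-\Psi_\eps .
\end{equation}
We have to choose $T$ so that $c_\eps(\mb z(T))=0$. The next lemma describes the dependence on $T$.

\begin{lemma}\label{lem:g}
For small $|\eps|$ there are $\mb g_\eps\in\mc H$ such that $\mb g_\eps\to\mb g_0$ as $\eps\to0$ and
\begin{equation}\label{eq:dil}
\mb z(T)=\mb D_T\mb v+\int_1^T\lambda^{-1}\mb D_\lambda\mb g_\eps\,d\lambda,\qquad T>0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\mb g_\eps:=((\Lambda+1)\psi_{\eps,1},(\Lambda+2)\psi_{\eps,2})$. For $\eps=0$ this is the eigenfunction of Proposition~\ref{prop:known}. By the static equation,
\[
\mb g_\eps=\big(\psi_{\eps,2},\ \Delta\psi_{\eps,1}+N_\eps(\cdot,\psi_{\eps,1})\big).
\]
We have $X^{s-1,k}\hookrightarrow X^{s,k}$, and $\Delta$ is bounded from $X^{s,k+1}$ to $X^{s-1,k-1}$. Hence \eqref{eq:conv} and Lemma~\ref{lem:N} show that $\mb g_\eps\in\mc H$ and $\mb g_\eps\to\mb g_0$. Pointwise, $\partial_\lambda\mb D_\lambda\Psi_\eps=\lambda^{-1}\mb D_\lambda\mb g_\eps$. This gives \eqref{eq:dil} pointwise, and then in $\mc H$, since the integrand is continuous with values in $\mc H$.
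\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:v}]
As $(\lambda,\eps)\to(1,0)$ we have $\lambda^{-1}\mb D_\lambda\mb g_\eps\to\mb g_0$, and $\ell(\mb g_0)=1$. So there are $\beta\in(0,\frac12]$, $\overline\eps\in(0,\eps^*]$ and $K\geq M$ such that
\[
\ell(\lambda^{-1}\mb D_\lambda\mb g_\eps)\geq\tfrac12,\qquad\|\lambda^{-1}\mb D_\lambda\mb g_\eps\|\leq K,\qquad\|\mb D_\lambda\|\leq K
\]
whenever $|\lambda-1|\leq\beta$ and $|\eps|\leq\overline\eps$. Take $\delta_1$ from Proposition~\ref{prop:LP} with $\theta=\frac1{4K}$, and shrink $\overline\eps$ so that $\overline\eps\leq\delta_1$. Choose $\delta>0$ with $5K^2\delta\leq\beta$ and $6K^3\delta\leq\delta_1$.

Let $|\eps|\leq\overline\eps$ and $\|\mb v\|\leq\delta$, and put $b:=5K^2\|\mb v\|$. By \eqref{eq:dil}, the map $T\mapsto\mb z(T)$ is continuous on $[1-b,1+b]$, and there
\[
\|\mb z(T)\|\leq K(\|\mb v\|+b)\leq6K^3\|\mb v\|\leq\delta_1 .
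\]
At the two endpoints, \eqref{eq:dil} gives $\pm\ell(\mb z(1\pm b))\geq\frac b2-K^2\|\mb v\|$. Therefore
\[
\pm c_\eps(\mb z(1\pm b))\geq\frac b2-K^2\|\mb v\|-\frac{\|\mb v\|+b}4=\frac{K^2-1}4\,\|\mb v\|\geq0 .
\]
By the intermediate value theorem, $c_\eps(\mb z(T))=0$ for some $T\in[1-b,1+b]$. For this $T$, Proposition~\ref{prop:LP} provides a mild solution $\Phi$ of \eqref{eq:Phi} with the data \eqref{eq:z} and
\[
\|\Phi(\tau)\|\leq12MK^3e^{-\omega\tau}\|\mb v\| .
\]

The function $\Psi=\Psi_\eps+\Phi$ has initial value $\mb D_T(\Psi_\eps+\mb v)\in\mc H^{s,\infty}$. By Lemma~\ref{lem:reg}(ii) it is a smooth solution of \eqref{eq:Psi}. Through \eqref{eq:sim} it defines a smooth radial solution $v$ of \eqref{eq:v} on $[0,T)\times\R^n$ with the required data. By \eqref{eq:emb}, $(T-t)\,v(t,0)\to f_\eps'(0)>0$, so $v$ blows up at $(T,0)$.

Finally, since $N_\eps$ is smooth, the difference of two smooth solutions with the same data solves a linear wave equation with a smooth potential and zero data. It vanishes by the energy estimate on truncated backward light cones.
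\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
For a radial Schwartz function $\phi$, the Bochner--Hecke formula \cite[Chapter IV, Theorem 3.10]{SW} states that
\[
\mc F_d[x\,\phi(|x|)](\zeta)=-i\,\zeta\,(\mc F_{d+2}\phi)(|\zeta|),\qquad\zeta\in\R^d .
\]
Integration in polar coordinates gives
\begin{equation}\label{eq:norms}
\|x\,\phi(|x|)\|_{\dot H^\sigma(\R^d)}=c_d\,\|\phi\|_{\dot H^\sigma(\R^n)},\qquad c_d^2=|\mathbb S^{d-1}|/|\mathbb S^{d+1}| .
\end{equation}
By density and \eqref{eq:emb}, this extends to $\phi\in X^{s_1,s_2}$ and $\sigma\in[s_1,s_2]$.

The functions $v_i$ extend to even Schwartz functions on $\R$. Hence $\mb v:=(v_0(|\cdot|),v_1(|\cdot|))$ is a pair of Schwartz functions on $\R^n$, and $\|\mb v\|\simeq E$ by \eqref{eq:norms}. After adjusting $\delta$ and $C$, we may apply Theorem~\ref{thm:v} and set
\[
U(t,x):=x\,v(t,|x|),\qquad x\in\R^d .
\]
This is a smooth co-rotational solution with the prescribed data, and $\partial_jU^j(t,0)=v(t,0)\to\infty$ for each $j$. Conversely, if $U$ is any smooth co-rotational solution, then $r^{-1}U^1(t,re_1)$ is smooth and even in $r$, and so it defines a smooth radial solution of \eqref{eq:v}. Uniqueness therefore carries over.

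Write $\Psi-\Psi_\eps=(\phi_1,\phi_2)$, so that $\phi_2=(\partial_\tau+\Lambda+1)\phi_1$. The claimed decomposition holds with
\[
\nu(t,\xi)=\xi\,\phi_1(\tau,|\xi|),\qquad((T-t)\partial_t+\Lambda)\nu(t,\xi)=\xi\,\phi_2(\tau,|\xi|).
\]
Since $e^{-\tau}=(T-t)/T$, the bound \eqref{eq:nu} follows from Theorem~\ref{thm:v} and \eqref{eq:norms}. By \eqref{eq:emb} we also have $|\nu(t,\xi)|\lesssim|\xi|\,e^{-\omega\tau}$, which gives the locally uniform convergence.
\end{proof}

\appendix

\section{An estimate for the nonlinearity}\label{app}

We use two classical facts. The first is Hardy's inequality, $\||x|^{-p}f\|_{L^2(\R^n)}\lesssim\|f\|_{\dot H^p(\R^n)}$ for $0\leq p<\frac n2$; see \cite[Theorem 2.57]{BCD}. The second concerns the unit ball $\mathbb B\subset\R^n$ and integers $k>\frac n2$. The space $H^k(\mathbb B)$ is an algebra, and for every $F\in C^\infty(\R^n\times\R)$ the map $v\mapsto F(\cdot,v)$ sends bounded subsets of $H^k(\mathbb B)$ to bounded subsets (Moser's estimates; see \cite[Chapter 13, \S3]{Tay}).

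\begin{proposition}\label{prop:A}
Let $\eta\in C^\infty(\R)$ be odd, with $\eta'(0)=0$ and $\eta^{(j)}$ bounded for every $j\geq2$. Then $F(x,v):=|x|^{-3}\eta(|x|v)$ is smooth on $\R^n\times\R$. For admissible $(s,k)$, the map $v\mapsto F(\cdot,v)$ is $C^1$ from $X^{s,k}$ to $X^{s-1,k}$, and its derivative at $v$ is multiplication by $\partial_vF(\cdot,v)$.
\end{proposition}

\begin{proof}
The function $y^{-3}\eta(y)$ is smooth and even, so it equals $G(y^2)$ for a smooth $G$. Hence $F(x,v)=v^3G(|x|^2v^2)$ is smooth, and $F$ and $\partial_vF$ vanish at $v=0$. We abbreviate $\|\cdot\|=\|\cdot\|_{X^{s,k}}$ and set
\[
r:=|x|,\qquad\gamma:=s-\tfrac d2\in(0,\tfrac1{2d}),\qquad\mu:=\tfrac d2-1,\qquad[j]:=\min\{j,\mu\}.
\]
Note that $[i+j]\leq[i]+[j]$, and that $[j]\geq\frac12$ for $j\geq1$.

\smallskip
\emph{Step 1: A pointwise bound.} Every test function $v$ satisfies
\begin{equation}\label{eq:pt}
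|\nabla^jv(x)|\lesssim r^{\gamma-1-[j]}\,\|v\|\qquad(r\geq1,\ 0\leq j<k).
\end{equation}
The proof is the radial argument of Strauss \cite{Str}. With $p_j:=\max\{s-j,0\}$, Hardy's inequality gives
\begin{equation}\label{eq:hardy}
\|r^{-p_j}\nabla^jv\|_{L^2(\R^n)}\lesssim\|v\|\qquad(0\leq j\leq k).
\end{equation}
The function $|\nabla^jv|^2$ is radial, and $p_j+p_{j+1}+1-n<0$. By the Cauchy--Schwarz inequality and \eqref{eq:hardy},
\[
|\nabla^jv|^2(r)\leq2\int_r^\infty|\nabla^jv|\,|\nabla^{j+1}v|\,d\rho\lesssim r^{p_j+p_{j+1}+1-n}\,\|v\|^2 .
\]
The exponent equals $2(\gamma-1-j)$ if $j\leq s-1$, and otherwise it is at most $2-n=2(-1-\mu)$. This proves \eqref{eq:pt}.

\smallskip
\emph{Step 2: The second derivative.} Let $a,b,v$ be test functions with $\|a\|,\|b\|\leq1$ and $\|v\|\leq R$. We claim that
\begin{equation}\label{eq:B}
B:=\partial_v^2F(\cdot,v)\,ab=r^{-1}\eta''(rv)\,ab\qquad\text{satisfies}\qquad\|B\|_{X^{s-1,k}}\lesssim_R1 .
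\end{equation}
Since $\lfloor\mu\rfloor\leq s-1$, it suffices to bound $\nabla^jB$ in $L^2$ for $j\in\{\lfloor\mu\rfloor,k\}$. On $\mathbb B$ this follows from Moser's estimates, because \eqref{eq:hardy} controls $a,b,v$ in $H^k(\mathbb B)$.

Now let $r\geq1$ and put $u:=rv$. By the Leibniz rule and \eqref{eq:pt}, for $1\leq i\leq k$,
\[
|\nabla^iu|\lesssim_Rr^{\gamma-[i]}\leq r^{-(1-2\gamma)[i]},
\]
except that for $i=k$ the term $r|\nabla^kv|$ has to be added on the right. The derivatives of $\eta$ of order $\geq2$ are bounded. By the Leibniz and chain rules, $|\nabla^jB|$ is therefore bounded by a finite sum of terms
\[
C\,r^{-1-j_0}\,|\nabla^{j_1}a|\,|\nabla^{j_2}b|\prod_{m=3}^l|\nabla^{j_m}u|,\qquad j_0+\dots+j_l=j,\qquad j_m\geq1\text{ for }m\geq3,
\]
where the product may be empty. We insert the pointwise bounds and use $\sum_m[j_m]\geq[j]$. A derivative of order $k$ of $a$, $b$ or $v$ can occur only if all derivatives fall on that function, and its coefficient is then bounded. We obtain
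\[
|\nabla^jB|\lesssim_Rr^{-3+2\gamma-(1-2\gamma)[j]}+|\nabla^ka|+|\nabla^kb|+|\nabla^kv| .
\]
The last three terms are bounded in $L^2$. For our two values of $j$ we have $\mu-\frac12\leq[j]\leq\mu$, so the exponent of $r$ is at most
\[
-3+2\gamma(1+\mu)-\mu+\tfrac12=-\tfrac n2-\tfrac12+\gamma d<-\tfrac n2 .
\]
Thus the first term is square integrable on $r\geq1$, and \eqref{eq:B} follows.

\smallskip
\emph{Step 3: Conclusion.} Integrating \eqref{eq:B} along the segment from $\tilde v$ to $v$ gives
\[
\big\|\big(\partial_vF(\cdot,v)-\partial_vF(\cdot,\tilde v)\big)a\big\|_{X^{s-1,k}}\lesssim_R\|v-\tilde v\|\,\|a\|
\]
for test functions with $\|v\|,\|\tilde v\|\leq R$. Recall that $\partial_vF(\cdot,0)=0$, and that convergence in $X^{s,k}$ or $X^{s-1,k}$ implies uniform convergence. By density, multiplication by $\partial_vF(\cdot,v)$ is then a bounded operator from $X^{s,k}$ to $X^{s-1,k}$ for every $v\in X^{s,k}$, and this operator depends locally Lipschitz continuously on $v$. The proposition now follows from $F(\cdot,0)=0$ and
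\[
F(\cdot,v+a)-F(\cdot,v)=\int_0^1\partial_vF(\cdot,v+\theta a)\,a\,d\theta .\qedhere
\]
\end{proof}

\end{document}
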